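# A short proof that differential dynamic logic is complete for differential equation invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platzer and Tan proved that, in their axiomatization of differential dynamic logic (dL), invariance of a semialgebraic set under a polynomial differential equation is provably equivalent to a formula of real arithmetic. Their proof rests on a chain of Darboux rules obtained from differential ghosts. We give a short derivation of the same equivalence, with arbitrary semialgebraic evolution domains, in which that chain is replaced by multiplication with one affine function. We also reprove their completeness theorem for algebraic invariants. The method gives a stronger result: semialgebraic completeness needs neither the uniqueness axiom nor any ghost other than a clock.

## 1. Results

### Notation

Terms are polynomials with rational coefficients. We consider an equation $x'=f(x)$ in variables $x=(x_1,\dots,x_n)$. Other variables may occur and stay constant. The formula $[f\,\&\,Q]\varphi$ says that $\varphi$ holds at the end of every solution that starts in the current state and stays in $Q$. Its dual is $\langle f\,\&\,Q\rangle\varphi$.

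The letters $A,C,D,E,P,Q,R,S$ denote Boolean combinations of atoms $p=0$, $p>0$, $p\ge0$. By quantifier elimination, this covers all formulas of real arithmetic. We write $R(y)$ for $R$ with $y$ substituted for $x$.

The Lie derivative of $q$ is $\dot q=\nabla_x q\cdot f$. For a polynomial $p$, put $p_0=p$ and $p_{i+1}=\dot p_i$. Ascending chains of polynomial ideals stabilize (Hilbert's basis theorem), so there is a least $N\ge1$ such that

$$p_N=\sum_{i<N}a_i\,p_i\qquad\text{for some polynomials }a_i. \tag{1}$$

Let $p^+$ stand for the first nonzero entry of $(p_0,\dots,p_{N-1})$, or for $0$ if there is none. Sign conditions on $p^+$ are quantifier-free formulas:

$$p^+=0\ \equiv\ \bigwedge_{i<N}p_i=0,\qquad\quad p^+>0\ \equiv\ \bigvee_{k<N}\Big(p_k>0\wedge\bigwedge_{i<k}p_i=0\Big),$$

and $p^+\ge0$ is their disjunction. Let $R^+$ be $R$ with each atom $p\sim0$ replaced by $p^+\sim0$. Define $R^-$ in the same way from $-f$. By definition, both operations commute with $\wedge$, $\vee$ and $\neg$.

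### The theorems of Platzer and Tan

The base calculus of dL and its extension by the axioms Cont, Uniq, Dadj and RI are recalled in Section 2.

**Theorem 1 (semialgebraic invariants [1]).** *For all $f,P,Q$, the extended calculus derives*

$$\forall x\,\big(P\to[f\,\&\,Q]P\big)\ \leftrightarrow\ \mathsf F\wedge\mathsf B,$$

*where*

$$\mathsf F\equiv\forall x\,(P\wedge Q\wedge Q^+\to P^+),\qquad \mathsf B\equiv\forall x\,(\neg P\wedge Q\wedge Q^-\to\neg P^-).$$

**Theorem 2 (algebraic invariants [1]).** *The base calculus derives*

$$(Q\to p^+=0)\ \to\ [f\,\&\,Q]\,p=0 .$$

*If $Q$ defines an open set, the extended calculus derives the converse.*

Theorem 1 is the main theorem of [1] in its general form, called SAI& there. It implies that the calculus proves every true semialgebraic invariance statement and refutes every false one. Theorem 2 is the axiom DRI of [1].

### Previous work

The arithmetic criteria are due to Liu, Zhan and Zhao [3] in the semialgebraic case, and to Ghorbal and Platzer [4] in the algebraic case. Ghorbal and Sogokon [5] gave a cleaner proof of the former by real induction. These arguments reason about analytic solutions. They establish that the criteria are correct, but do not derive them from the axioms.

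Derivability was proved in [1]. The simplest derivation I know is in the journal version [2]. It replaces the matrix of ghosts in [1] by a squared norm and a constant number of scalar ghosts, and otherwise keeps the same architecture. It also treats Noetherian functions, which are not considered here. A recent preprint [8] announces a complete axiomatization based on local egress. Its full text was not available to me, so the comparison below is with [1, 2].

### What is new

The first contribution is a shorter proof of Theorem 1. Most of the work in [1, 2] goes into showing that a solution immediately enters $R$ exactly when $R^+$ holds. Here this is the single Lemma 5, whose three steps replace the following material.

| Task | In [1, 2] | Here |
|---|---|---|
| All Lie derivatives vanish | Ghosts, Darboux inequalities, the vectorial Darboux rule, the differential radical rule | One use of DI with an affine multiplier |
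| Some Lie derivative is nonzero | An iteration for $\ge$, then another for $>$ that needs the higher Lie derivatives of $\lvert x-y\rvert^{2N}$ | One induction that needs only the first derivative of $\lvert x-y\rvert^2$ |
| Boolean combinations | Normal forms, identities for progress formulas, a matching normal form for the negation | One equivalence that passes through all connectives |

In particular, Theorem 1 no longer depends on the machinery of Theorem 2. The second contribution is the following strengthening, which to my knowledge is new.

**Theorem 3.** *Theorem 1 remains true if Uniq is deleted and the ghost axiom DG is restricted to adding a clock $t'=1$.*

Several ideas are retained from Platzer and Tan. The outer plan of local progress, time reversal and real induction is from [1]. So are the rule (Int), the use of $|x-y|^2$ to certify strict inequalities, and Lemma 6 with its proof. The sum of squares in Lemma 4 is from [2]. Everything needed is proved below from the axioms.

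## 2. The calculus

A formula is *rigid* if no $x_i$ is free in it. The **base calculus** [6, 7], as presented in [1], includes first-order logic with renaming, all valid formulas of real arithmetic, and normal modal logic for each box. We use the following further axioms.

- **V:** $\varphi\to[f\,\&\,Q]\varphi$, for rigid $\varphi$.
- **DW:** $[f\,\&\,Q]Q$.
- **Barcan:** $\langle f\,\&\,Q\rangle\exists z\,\varphi\leftrightarrow\exists z\,\langle f\,\&\,Q\rangle\varphi$, for $z$ not in $x,f,Q$.
- **DR:** $[f\,\&\,Q]R\wedge\langle f\,\&\,Q\rangle\varphi\to\langle f\,\&\,R\rangle\varphi$.
- **DI:** $(Q\to q\ge0)\wedge[f\,\&\,Q]\,\dot q\ge0\to[f\,\&\,Q]\,q\ge0$.
- **DG:** $[f\,\&\,Q]P\leftrightarrow\exists u\,[x'=f,\ u'=a(x)u+b(x)\ \&\ Q]P$, for fresh $u$.

Here DR is the diamond form of the axiom DMP of [1], and DI is written with its differential evaluated to a Lie derivative.

Call $f$ *equilibrium-free* if $f\ne0$ is valid. Then $-f$ is also equilibrium-free. For a tuple $y$ of variables not occurring in $x$ or $f$, write

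$$\circ R\ \equiv\ \langle f\,\&\,R\rangle\,x\ne y .$$

When $x=y$, this says that the solution stays in $R$ for some positive time. The **extended calculus** [1] adds four axioms, of which we need only these forms.

- **Cont:** $x=y\wedge q>0\to\circ(q>0)$.
- **Uniq:** $\circ R\wedge\circ S\to\circ(R\wedge S)$.
- **Dadj:** $\langle x'=f(x)\,\&\,Q(x)\rangle\,x=z\ \leftrightarrow\ \langle z'=-f(z)\,\&\,Q(z)\rangle\,z=x$, for fresh $z$.
- **RI:** $\forall y\,[f\,\&\,Q\wedge(P\vee x=y)]\big(x=y\to P\wedge(\circ Q\to\circ P)\big)\ \to\ [f\,\&\,Q]P$, for fresh $y$.

Cont and RI require $f$ to be equilibrium-free. In Cont, $q$ may mention $y$: take the instance with a fresh tuple in place of $y$, and then substitute $y$ for that tuple.

Any system becomes equilibrium-free when DG adds a clock $t'=1$. This does not change $R^+$ or $R^-$ for formulas $R$ without $t$.

**Convention.** Sections 3–6 are derivations in the calculus, written in natural-deduction style. By V, DW and modal logic, we may use the domain and all rigid assumptions inside a box or diamond. Under the assumption $x=y$, a fact $R$ about the initial state yields the rigid fact $R(y)$.

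## 3. Local progress

**Lemma 4.** *With $p_i,a_i$ as in (1), put $s=\sum_{i<N}p_i^2$ and $g=2+\sum_{i<N}a_i^2$. Then $\dot s\le gs$ is valid.*

*Proof.* We have $\dot s=\sum_{i<N}2p_ip_{i+1}\le\sum_{i<N}(p_i^2+p_{i+1}^2)\le2s+p_N^2$. By (1) and the Cauchy–Schwarz inequality, $p_N^2\le s\sum_{i<N}a_i^2$. ∎

For equilibrium-free $f$, the following four rules are available under the assumption $x=y$.

- **(Open)** $q>0\to\circ(q>0)$. This is Cont.
- **(And)** $\circ R\wedge\circ S\to\circ(R\wedge S)$. This is Uniq.
- **(Mon)** $\circ R\wedge\forall x(R\to S)\to\circ S$. Indeed, V and DW give $[f\,\&\,R]S$, and DR applies.
- **(Int)** $q\ge0\wedge\circ(\dot q\ge0)\to\circ(q\ge0)$. Indeed, DW and DI give $[f\,\&\,\dot q\ge0]\,q\ge0$, and DR applies.

Rules (And) and (Mon) let us combine facts under $\circ$ by arithmetic, using any rigid assumptions.

**Lemma 5.** *Let $f$ be equilibrium-free and let $y$ not occur in $R$. Under the assumption $x=y$, the following are derivable:*

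1. $R^+\leftrightarrow\circ(R\vee x=y)$;
2. $R\to(R^+\leftrightarrow\circ R)$.

*Proof.* We first treat a single polynomial $p$.

**Step 1: $p^+=0$ implies $\circ(p=0)$.**

Take $s$ and $g$ from Lemma 4. Initially $s=0$. Since $f(y)\ne0$, arithmetic provides a constant $c$ with $c\,|f(y)|^2>g(y)$. In place of the usual exponential integrating factor, use the affine function

$$h=1-c\,f(y)\cdot(x-y).$$

Initially $h=1$ and $\dot h+gh=g(y)-c\,|f(y)|^2<0$. So (Open) and (And) give $\circ(h>0\wedge\dot h+gh<0)$. These two inequalities imply

$$(sh)^{\displaystyle\cdot}=\dot s\,h+s\,\dot h\ \le\ s\,(gh+\dot h)\ \le\ 0 .$$

Hence (Mon) and (Int), applied to $-sh$, give $\circ(sh\le0)$. Together with $\circ(h>0)$ this gives $\circ(s\le0)$, and so $\circ(p=0)$.

**Step 2: $p^+>0$ implies $\circ(p>0\vee x=y)$.**

Split into cases according to the $k<N$ for which initially $p_0=\dots=p_{k-1}=0<p_k$. Put $d=|x-y|^2$, so that $\dot d=2(x-y)\cdot f$. Initially $d=\dot d=0$. We derive

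$$\circ\big(p_{k-j}\ge d^{\,j+1}\big)\qquad\text{for }j=0,\dots,k.$$

For $j=0$, apply (Open) to $p_k-d$. For $1\le j\le k$, the previous case and (Open) give

$$\circ\big(p_{k-j+1}\ge d^{\,j}\ \wedge\ (j+1)\dot d<1\big).$$

These two inequalities imply

$$\big(p_{k-j}-d^{\,j+1}\big)^{\displaystyle\cdot}=p_{k-j+1}-(j+1)\,d^{\,j}\dot d\ \ge\ d^{\,j}\big(1-(j+1)\dot d\big)\ \ge\ 0 .$$

Initially $p_{k-j}-d^{\,j+1}=0$, so (Int) completes the induction. The case $j=k$ proves the claim, because $p\ge d^{\,k+1}$ implies $p>0\vee x=y$.

**Step 3: arbitrary $R$.** We claim

$$\circ\big(x=y\ \vee\ (R\leftrightarrow R^+(y))\big). \tag{2}$$

If $R$ is an atom $p\sim0$, split into the cases where $p^+(y)$ is zero, positive or negative. Apply Step 1, Step 2, or Step 2 for $-p$, respectively. In each case we obtain, under $\circ$, that either $x=y$ or $p$ has the sign of $p^+(y)$. This gives (2) for atoms.

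For general $R$, conjoin (2) over its atoms by (And). Since $R$ and $R^+(y)$ are the same Boolean combination of corresponding formulas, (Mon) gives (2).

If $R^+$ holds, (2) gives $\circ(R\vee x=y)$. If $R^+$ fails, (2) gives $\circ(\neg R\vee x=y)$. In that case $\circ(R\vee x=y)$ would yield $\circ(x=y)$ by (And). This is the formula $\langle f\,\&\,x=y\rangle\,x\ne y$, which DW refutes. Part 1 follows.

For part 2, the rigid fact $R(y)$ makes $R\vee x=y$ equivalent to $R$. ∎

## 4. Proof of Theorem 1

**Lemma 6 (time reversal).** *For every $f$, the extended calculus derives*

$$\forall x\,\big(A\to[f\,\&\,D]\neg C\big)\ \leftrightarrow\ \forall x\,\big(C\to[-f\,\&\,D]\neg A\big).$$

*Proof.* The negation of the left side is $\exists x\,(A\wedge\langle f\,\&\,D\rangle C)$. Write $C$ as $\exists z\,(C(z)\wedge x=z)$ with $z$ fresh. By Barcan and V, the negation is equivalent to

$$\exists x\,\exists z\,\big(A(x)\wedge C(z)\wedge\langle x'=f(x)\,\&\,D(x)\rangle\,x=z\big).$$

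In the same way, after renaming $x$ to $z$, the negation of the right side is equivalent to

$$\exists z\,\exists x\,\big(C(z)\wedge A(x)\wedge\langle z'=-f(z)\,\&\,D(z)\rangle\,z=x\big).$$

These two formulas are equivalent by Dadj. ∎

**Invariance implies $\mathsf F\wedge\mathsf B$.** We first derive, for all $f,P,Q$,

$$Q\wedge Q^+\wedge[f\,\&\,Q]P\ \to\ P^+. \tag{3}$$

Add a clock by DG, and introduce a fresh $y$ with $x=y$. From $Q\wedge Q^+$, Lemma 5(2) gives $\circ Q$. With $[f\,\&\,Q]P$, axiom DR gives $\circ P$. Then (Mon) and Lemma 5(1) give $P^+$. This proves (3).

Now assume $\forall x(P\to[f\,\&\,Q]P)$. Formula (3) gives $\mathsf F$. Lemma 6 gives $\forall x(\neg P\to[-f\,\&\,Q]\neg P)$, so (3) for $-f$ and $\neg P$ gives $\mathsf B$.

**$\mathsf F\wedge\mathsf B$ implies invariance.** By DG we may assume that $f$ contains a clock. Assume the rigid formulas $\mathsf F$ and $\mathsf B$. Take a fresh $y$, and put

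$$D\equiv Q\wedge(P\vee x=y),\qquad E\equiv x=y\wedge Q\wedge\neg P .$$

We claim $\forall x\,(E\to[-f\,\&\,D]\neg P)$. Suppose that $E$ and $\langle-f\,\&\,D\rangle P$ hold. The rigid fact $\neg P(y)$ turns the latter into $\langle-f\,\&\,D\rangle\,x\ne y$. Since $D$ implies $(Q\wedge P)\vee x=y$, rule (Mon) and Lemma 5(1) for $-f$ give $Q^-\wedge P^-$. Together with $E$, this contradicts $\mathsf B$, proving the claim.

By Lemma 6, the claim is equivalent to

$$\forall x\,\big(P\to[f\,\&\,D]\neg E\big). \tag{4}$$

Now assume $P$. To establish the premise of RI, argue inside the box $[f\,\&\,D]$ and suppose $x=y$. The domain gives $Q$, and then (4) gives $P$. Thus $\mathsf F$ gives $Q^+\to P^+$, which is equivalent to $\circ Q\to\circ P$ by Lemma 5(2). As $y$ was arbitrary, RI yields $[f\,\&\,Q]P$. ∎

## 5. Proof of Theorem 2

Assume $Q\to p^+=0$, and take $s$ and $g$ from Lemma 4. Use DG twice to add $u'=-gu$ and $v'=gv$, with initial values $u=v=1$. Since $gs\ge0$,

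$$(uv)^{\displaystyle\cdot}=0,\qquad (su^2)^{\displaystyle\cdot}=(\dot s-2gs)\,u^2\le0 .$$

Initially $uv=1$ and $Q\to su^2=0$. So DI gives both $uv\ge1$ and $su^2\le0$ inside the box. The first implies $u\ne0$. The second then implies $s=0$, and hence $p=0$. Only the base calculus was used.

For the converse, let $Q$ be open. We first derive $Q\to Q^+$. Work with a clock and a fresh $y$ with $x=y$, and assume $Q$. Because $Q$ is open, arithmetic provides $\delta>0$ with $\forall x\,(|x-y|^2<\delta\to Q)$. Rules (Open) and (Mon) give $\circ Q$, and Lemma 5(2) gives $Q^+$.

Now (3), with $P\equiv(p=0)$, gives $[f\,\&\,Q]\,p=0\to(Q\to p^+=0)$. ∎

## 6. Proof of Theorem 3

This section is not needed for Theorems 1 and 2.

Sections 3 and 4 use DG only to add a clock, and they use Uniq only inside Lemma 5. It therefore suffices to derive Lemma 5(1) without Uniq or DG. Assume $x=y$ and put $d=|x-y|^2$.

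**From $R^+$ to $\circ(R\vee x=y)$.** With $\delta$ fresh, define

$$\Box S\ \equiv\ \exists\delta\,\big(\delta>0\wedge[f\,\&\,d<\delta]S\big).$$

The four rules of Section 3 hold for $\Box$ in the base calculus:

- (Open): if $q>0$ initially, arithmetic provides $\delta>0$ with $\forall x(d<\delta\to q>0)$. Apply V and DW.
- (And): pass to the smaller $\delta$, using the contrapositive of DR.
- (Mon): apply V.
- (Int): apply DI with the same $\delta$.

The derivation of (2) used only these four rules and first-order arithmetic reasoning. So it also derives (2) with $\Box$ in place of $\circ$. Moreover, $\Box S$ implies $\circ S$: Cont gives $\circ(d<\delta)$, and DR applies. Thus (2) is derivable without Uniq, and so is $R^+\to\circ(R\vee x=y)$.

**From $\neg R^+$ to $\neg{\circ}(R\vee x=y)$.** Assume $\neg R^+$, and put

$$D\equiv R\vee x=y,\qquad S\equiv\neg R\vee x=y .$$

The direction just proved, applied to $\neg R$, turns the rigid fact $\neg R^+(y)$ into the rigid fact

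$$\forall x\,\big(x=y\to\langle f\,\&\,S\rangle\,x\ne y\big). \tag{5}$$

It suffices to derive $[f\,\&\,D]S$. This refutes $\circ D$, because $D\wedge S$ implies $x=y$. By RI with a fresh tuple $z$, we must show

$$[f\,\&\,D\wedge(S\vee x=z)]\Big(x=z\to S\wedge\big(\langle f\,\&\,D\rangle\,x\ne z\to\langle f\,\&\,S\rangle\,x\ne z\big)\Big).$$

The domain of this box implies $x=y\vee x=z$. Put $r=|z-y|^2$ and $q=d\,(d-2r)$. Then $\dot q=2(d-r)\dot d$ vanishes at both points, since $\dot d=0$ at $x=y$ and $d=r$ at $x=z$. Initially $q=0$, so DI gives $q\ge0$ inside the box.

If $x=z$ inside the box, then $-r^2=q\ge0$, so $x=z=y$. Hence $S$ holds. Formula (5) and the rigid fact $z=y$ give $\langle f\,\&\,S\rangle\,x\ne z$, as required. ∎

## 7. Agreement with the original statements

**Progress formulas.** The paper [1] defines a progress formula for $R$ only when $R$ is in disjunctive normal form. It replaces each atom $p>0$ or $p\ge0$ by a formula arithmetically equivalent to $p^+>0$ or $p^+\ge0$. Its theorem uses separately chosen normal forms for $P$, $\neg P$ and $Q$.

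These choices do not matter. If $R\leftrightarrow S$ is valid, then Lemma 5(1) and (Mon), applied to the system with a clock, derive $R^\pm\leftrightarrow S^\pm$. So Theorem 1 gives the statement of [1] for every choice of normal forms. Lemma 5(1) likewise gives its characterization LP of local progress.

**No evolution domain.** The domain-free version of RI in [1] has $\circ P$ in place of $\circ Q\to\circ P$. For $Q\equiv\mathit{true}$ these agree, since Cont and (Mon) give $\circ\mathit{true}$. So Section 4 also proves the domain-free theorem from the domain-free axiom. Theorem 3 uses RI with domains.

**Soundness and completeness.** To pass from the derived equivalences to completeness, the axioms used must be sound. For the base calculus see [6, 7]; DR holds because prefixes of solutions are solutions. The other four follow from local existence and uniqueness of solutions.

- *Cont.* A solution exists, keeps $q>0$ for a while, and leaves $y$ because $f(y)\ne0$.
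- *Uniq.* Of two solutions from the same point, one is a prefix of the other.
- *Dadj.* Run the solution backwards.
- *RI.* Suppose the premise holds but a solution $\gamma$ on $[0,T]$ stays in $Q$ and ends outside $P$. Let $\tau=\inf\{t:\gamma(t)\notin P\}$ and $y=\gamma(\tau)$. Applied to $\gamma|_{[0,\tau]}$, the premise gives $P$ and $\circ Q\to\circ P$ at $y$. Hence $\tau<T$, and since $f(y)\ne0$, a short continuation of $\gamma$ witnesses $\circ Q$. So $\circ P$ holds. By uniqueness, $\gamma$ stays in $P$ on some interval $[\tau,\tau+\varepsilon]$ with $\varepsilon>0$, contradicting the choice of $\tau$.

Consequently an invariance statement is valid exactly when the arithmetic formula $\mathsf F\wedge\mathsf B$ is valid. In that case Theorem 1 proves it. Otherwise Theorem 1 refutes its universal closure.

Similarly, suppose $R\to[f\,\&\,Q]\,p=0$ is valid and $Q$ is open. Then $R\wedge Q\to p^+=0$ is valid arithmetic, and the first half of Theorem 2 proves the statement in the base calculus. This covers all conjunctions and disjunctions of equations, since sums of squares and products reduce them to a single equation.
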